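\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[linktocpage,colorlinks,citecolor=gray,linkcolor=blue]{hyperref}

\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Catv}{\V\textsf{-}\Cat}
\newcommand{\ECat}{\underline{\Catv}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Vect}{\mathsf{Vect}_k}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\OpFib}{\mathsf{opFib}}
\newcommand{\WFib}{\mathsf{opFib}^{\mathsf{w}}}
\newcommand{\XFib}{\mathsf{opFib}^{\mathsf{ex}}}
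\newcommand{\Fun}{\mathsf{Fun}^{\mathsf{ps}}}
\newcommand{\mto}{\nrightarrow}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\begin{document}

\title{The Fully Enriched Grothendieck Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Grothendieck correspondence for $\V$-categories in which the base is itself enriched.
When $\V$ is cartesian with finite limits, the base may be any $\V$-category; when $\V$ is symmetric monoidal, it may be any category enriched in comonoids.
Our opfibrations lift generalized elements of hom-objects, and the theorem of Beardsley and Wong on free bases is a special case.
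For their weaker opfibrations, which lift only points, we show that their hypotheses on $\V$ are necessary, and that a correspondence over all bases forces $\V \simeq \Set$.
When $\V$ is a Grothendieck topos, we give an enrichment of $\Catv$ that classifies exactly the exponentiable ones.
\end{abstract}

\tableofcontents

\section{Introduction}

The Grothendieck correspondence identifies opfibrations over a category $B$ with pseudofunctors $B \to \Cat$.
Beardsley and Wong \cite{BW} carried it over to categories enriched in a monoidal category $\V$, obtaining an equivalence
\begin{equation}\label{eq:BW}
  \WFib(B_\V) \simeq \Fun(B, \Catv)
\end{equation}
for the free $\V$-category $B_\V$ on an ordinary category $B$.
They assume that $\V$ has pullbacks and coproducts preserved by $\otimes$, that it is extensive, and that its unit $\1$ is terminal and connected.
They leave open two problems: to remove assumptions on $\V$, and to find a \emph{fully enriched} correspondence, in which $\Catv$ is enriched and $B_\V$ is replaced by an arbitrary $\V$-category $\B$.

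We call the opfibrations of \cite{BW} \emph{weak}, because they only lift points $\1 \to \B(b,c)$.
We ask instead that generalized elements $U \to \B(b,c)$ have opcartesian lifts, locally on $U$.
This makes sense given a \emph{parametrization} of $\V$, that is, a notion of family of objects of $\V$ indexed by the objects of a monoidal site $\bS$.
Our main result is Theorem \ref{thm:main}:

\begin{thm*}
Let $\V$ be a monoidal category with a conservative parametrization over $\bS$ (Definition \ref{def:param}).
Then $\V$-categories are the objects of an $\bS$-enriched bicategory $\ECat$, and for every $\bS$-category $\B$ there is a $2$-equivalence
\[
  \OpFib(\B) \simeq \Fun(\B, \ECat).
\]
\end{thm*}

If $\V$ is cartesian and has finite limits, we may take $\bS = \V$.
Then $\B$ is an arbitrary $\V$-category, and opfibrations are $\V$-functors $\cE \to \B$.
If $\V$ is also extensive and cartesian closed, as $\sSet$ and $\Cat$ are, the hom-objects of $\ECat$ may be taken to be internal functor categories (Proposition \ref{prop:internal}).
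If $\V$ is any symmetric monoidal category, such as $\Vect$, we may take $\bS$ to be its category of comonoids.
For $\bS = \Set$ we recover \eqref{eq:BW}.

One would like the same theorem for weak opfibrations.
It is false, and Theorems \ref{thm:converse}, \ref{thm:nogo} and \ref{thm:exp} say what is true:

\begin{thm*}
Let $\V$ be a monoidal category with pullbacks, and with coproducts preserved by $\otimes$.
\begin{enumerate}[label=(\alph*)]
\item Taking fibers gives an equivalence \eqref{eq:BW} for all $B$ if and only if $\V$ is extensive and $\1$ is terminal and connected.
\item If these conditions hold and $\V \not\simeq \Set$, then no $\V$-enriched bicategory classifies weak opfibrations over all $\V$-categories.
\item If $\V$ is cartesian monoidal, complete, cocomplete and locally cartesian closed, then $\Catv$ has an enrichment for which pseudofunctors $\B \to \ECat$ classify exactly the exponentiable weak opfibrations over $\B$.
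\end{enumerate}
\end{thm*}

We set up parametrizations and enriched pseudofunctors in \S\ref{sec:prelims}, and construct $\ECat$ in \S\ref{sec:enrich}, postponing one lemma to Appendix \ref{sec:appendix}.
In \S\ref{sec:opfib} we define opfibrations and attach pseudofunctors to them.
In \S\ref{sec:corr} we invert this construction and give examples.
Weak opfibrations are treated in \S\ref{sec:weak}.

\subsection{Motivation and relation to other work}

Free bases exclude many natural examples.
A simplicial group acting on a simplicial category, an extension of topological groups with local sections, and a crossed product by a Hopf algebra all have a base that is not discrete.
The main theorem covers each of them.

Over an ordinary base, the correspondence for graded $\V$-categories is known \cite{KLSS,Lowen}.
Tamaki \cite{Tamaki} treats gradings as comodule structures, and Wong \cite{Wong} constructs smash products for strict actions of comonoidal internal categories.
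Correspondences over enriched bases are known for particular $\V$: for $2$-categories by Buckley \cite{Buckley}, for cleft extensions of algebras by Doi and Takeuchi \cite{DT} and Blattner and Montgomery \cite{BM}, and for $(\infty,\infty)$-categories by Loubaton and by Gepner and Heine (see \cite{GH}).
For cartesian closed extensive $\V$, Moser, Sarazola and Verdugo \cite{MSV} identify $\V$-valued presheaves on any $\V$-category with internal discrete fibrations.
Fujii and Lack \cite{FL} characterize fibrations in the $2$-category $\Catv$ over any base by the existence of certain powers.
When $\V$ is a topos, the nearest relative of our main theorem is Martini's straightening theorem for categories internal to an $\infty$-topos \cite{Martini}.

Several of our tools are borrowed.
Enrichment in a monoidal fibration is studied by Shulman \cite{Shulman}, and describing an enrichment by graded morphisms goes back to Wood \cite{Wood}.
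Our Grothendieck construction is a collage of modules, an idea due to B\'enabou and Street (see \cite{GS}).
The criterion for exponentiability is an enriched form of the theorem of Giraud and Conduch\'e \cite{Giraud,Conduche}, and our proof follows Street's \cite{Street}; a version for quantaloids is in \cite{CHS}.

The main theorem has two limitations.
For non-cartesian $\V$, the base is enriched in $\bS$ and is not an arbitrary $\V$-category.
Also, all our limits are strict, so for $\V = \sSet$ we do not obtain a homotopy-invariant straightening theorem.

\section{Preliminaries}\label{sec:prelims}

Enriched categories are small unless they serve as classifying objects, and associativity and unit constraints are suppressed.
We write $\1$ for every monoidal unit, and call a map $\1 \to X$ a \emph{point} of $X$.
The unit $\V$-category is $\I$, and $\B_0$ is the underlying category of $\B$.

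Suppose that $\V$ has coproducts preserved by $\otimes$ in each variable.
We then write $S \cdot \1$ for the coproduct of $S$ copies of $\1$, so that $B_\V(b,c) = B(b,c)\cdot \1$.
For $A \in \V$, let $\Sigma A$ be the $\V$-category with objects $0,1$, with $\Sigma A(0,1) = A$ and $\Sigma A(1,0) = \emptyset$, and with endomorphism objects $\1$.
We say that $\V$ is \emph{extensive} if the coproduct functors $\prod_s \V/Z_s \to \V/\coprod_s Z_s$ are equivalences \cite{CLW}, and that $\1$ is \emph{connected} if $\V(\1,-)$ preserves coproducts.

\subsection{Weak opfibrations}\label{sec:weakdef}

We recall the definitions of \cite[\S 3]{BW}.
Let $\V$ have pullbacks and let $p \colon \cE \to \B$ be a $\V$-functor.
A point $\chi$ of $\cE(e,d)$ is \emph{opcartesian} if the square
\[
\begin{tikzcd}[column sep=large]
  \cE(d,d') \ar[r,"-\circ\chi"] \ar[d,"p"'] & \cE(e,d') \ar[d,"p"] \\
  \B(pd,pd') \ar[r,"-\circ p\chi"] & \B(pe,pd')
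\end{tikzcd}
\]
is a pullback for all $d'$.
We call $p$ a \emph{weak opfibration} if every point $f$ of every $\B(pe,c)$ has an opcartesian lift $e \to f_!e$.
Weak opfibrations, functors over $\B$ preserving opcartesian points, and natural transformations over $\B$ form a $2$-category $\WFib(\B)$.
The fibers $\cE_b$ and the functors $f_!$, which satisfy $\cE_c(f_!e,d) \cong f^*\cE(e,d)$, define a $2$-functor $\WFib(\B) \to \Fun(\B_0,\Catv)$.

\subsection{Parametrizations of $\V$}

A \emph{monoidal fibration} is a strict monoidal functor $P \colon \W \to \bS$ that is a Grothendieck fibration, and for which tensor products of cartesian maps are cartesian.
We write $\W_X$ for the fiber over $X$, write $u^*$ for reindexing, and call a map \emph{vertical} if it lies over an identity.

\begin{defi}\label{def:param}
A \textbf{parametrization} of $\V$ over $\bS$ is a monoidal fibration $P \colon \W \to \bS$, where $\1 \in \bS$ is terminal and $\W_\1 = \V$, together with a Grothendieck topology on $\bS$.
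For every covering sieve $R$ on $X$ and all $Y,Y' \in \bS$, we require the maps $Y \otimes u \otimes Y'$ with $u \in R$ to generate a covering sieve.
We also require one of the following conditions.
\begin{enumerate}
\item[(D)] For all such $R,Y,Y'$, reindexing gives an equivalence from $\W_{Y \otimes X \otimes Y'}$ to the pseudolimit of the categories $\W_{Y \otimes U \otimes Y'}$ over all $u \colon U \to X$ in $R$.
\item[(C)] The fibers of $P$ are cocomplete, and their colimits are preserved by reindexing and by $\otimes$ in each variable.
\end{enumerate}
The parametrization is \textbf{conservative} if, for every covering sieve $R$, the functors $u^*$ with $u \in R$ jointly reflect isomorphisms.
This follows from (D).
\end{defi}

In the \emph{trivial topology} only maximal sieves cover, and (D) is automatic.
In the \emph{point topology} a sieve on $X$ covers if it contains all points of $X$.

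\begin{example}[Slices]\label{ex:slices}
Let $\V$ be cartesian with finite limits, let $\bS = \V$, and let $P$ be the codomain fibration, so that $\W_X = \V/X$.
Condition (D) says that $P$ is a stack.
Indeed, $u \mapsto Y \times u$ is a right adjoint from $R$ to the sieve that it generates, so restricting along it does not change pseudolimits.
Thus (D) holds for the trivial topology, for open covers in $\Top$, and for the canonical topology on a Grothendieck topos.
When $\V$ is extensive it holds for the \emph{extensive topology}, whose covers are the coproduct decompositions.

If $\V$ is cocomplete and locally cartesian closed, then (C) holds.
We may then also use the point topology, which is usually not conservative.
\end{example}

\begin{example}[Diagrams]\label{ex:diagrams}
Let $\V$ be cocomplete, with $\otimes$ cocontinuous in each variable.
Take $\bS = \Cat$ and $\W_X = [X^{op},\V]$, with the external tensor product and the point topology.
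This satisfies (C) and is conservative.
\end{example}

\begin{example}[Comodules]\label{ex:comod}
Let $\V$ be any symmetric monoidal category and $\bS$ its category of comonoids, with the trivial topology.
Let $\W_X$ consist of the right $X$-comodules isomorphic to a cofree one $A \otimes X$.
Maps in $\W$ are colinear maps over comonoid maps, and the maps $A \otimes u$ are cartesian.
For $\V = \Vect$ we may instead use all comodules, with reindexing given by cotensor products.
\end{example}

\begin{example}[Gradings]\label{ex:fam}
If $P$ is a parametrization with the trivial topology, then $\Fam(\W) \to \Fam(\bS)$ is a monoidal fibration between categories of set-indexed families.
Say that a sieve covers $(X_i)$ if it contains the inclusion of every member $X_i$.
A descent datum is determined by its values at these inclusions, which are arbitrary, so (D) holds.
Starting from trivial $\bS$ gives a parametrization $\Fam(\V) \to \Set$ of an arbitrary monoidal category.
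\end{example}

Fix a parametrization.
For $U \in \bS$, choose a cartesian map $TU \to \1$ over $U \to \1$; in Example \ref{ex:slices}, $TU$ is the identity of $U$.
Each $w \colon U' \to U$ induces a cartesian map $Tw \colon TU' \to TU$, and $T(U' \otimes U) \cong TU' \otimes TU$ canonically.

\begin{lem}\label{lem:local}
Suppose that the parametrization is conservative.
Let $\lambda_i \colon A_i \to A$ be cartesian maps whose images in $\bS$ generate a covering sieve.
A map $\varphi \colon A \to A'$ is cartesian if every $\varphi\lambda_i$ is.
\end{lem}
\begin{proof}
Factor $\varphi$ as a vertical map $v$ followed by a cartesian one.
Every $(P\lambda_i)^*v$ is invertible, so $u^*v$ is invertible for all $u$ in a covering sieve.
Hence $v$ is invertible.
\end{proof}

\subsection{Enriched bicategories and pseudofunctors}\label{sec:bicat}

We describe hom-objects by their generalized elements, so that they need not be representable.

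\begin{defi}
Let $\bS$ be a monoidal category, regarded as a one-object bicategory.
An \textbf{$\bS$-enriched bicategory} is a bicategory $\K$ with a strict homomorphism to $\bS$, such that each $\K(C,D) \to \bS$ is a fibration and horizontal composition preserves cartesian $2$-cells.
The image of a $1$-cell in $\bS$ is its \emph{grade}.
\end{defi}

Our $2$-cells will be maps of modules, which point in the opposite direction to natural transformations.
So we let a vertical $2$-cell $M \to M'$ represent an arrow from $M'$ to $M$.
With this convention, the $1$-cells of grade $\1$ form the \emph{underlying bicategory} of $\K$.

An $\bS$-category $\mathcal{K}$ gives an example, with $\K(C,D) = \bS/\mathcal{K}(C,D)$.
So does a category enriched in internal categories of a cartesian $\bS$: its $1$-cells of grade $X$ are the maps from $X$ to the object of objects of $\mathcal{K}(C,D)$.
In the latter case, the following definitions give the usual enriched notions by the Yoneda lemma.

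Let $\B$ be an $\bS$-category.
A \emph{pseudofunctor} $F \colon \B \to \K$ consists of objects $F_b$, of $1$-cells $F_{bc} \colon F_b \to F_c$ of grade $\B(b,c)$, and of \emph{cartesian} $2$-cells
\[
  \theta \colon F_{cd} \circ F_{bc} \to F_{bd}, \qquad \xi \colon 1_{F_b} \to F_{bb}
\]
lying over the composition and identities of $\B$.
Writing $\cdot$ for vertical composition, we require
\begin{equation}\label{eq:ps}
  \theta\cdot(\theta \circ 1) = \theta\cdot(1 \circ \theta), \qquad
  \theta\cdot(\xi \circ 1) = 1 = \theta\cdot(1 \circ \xi).
\end{equation}
A \emph{transformation} $\alpha \colon F \to G$ consists of $1$-cells $\alpha_b \colon F_b \to G_b$ of grade $\1$ and invertible vertical $2$-cells $\alpha_{bc} \colon \alpha_c \circ F_{bc} \to G_{bc} \circ \alpha_b$ such that
\begin{equation}\label{eq:tr}
  \alpha_{bd}\cdot(1 \circ \theta) = (\theta \circ 1)\cdot(1 \circ \alpha_{bc})\cdot(\alpha_{cd} \circ 1), \qquad
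  \alpha_{bb}\cdot(1 \circ \xi) = \xi \circ 1.
\end{equation}
A \emph{modification} from $\alpha$ to $\beta$ consists of vertical $2$-cells $\Gamma_b \colon \beta_b \to \alpha_b$ such that
\begin{equation}\label{eq:mod}
  (1 \circ \Gamma_b)\cdot\beta_{bc} = \alpha_{bc}\cdot(\Gamma_c \circ 1).
\end{equation}
Reindexing the $F_{bc}$ along an $\bS$-functor $h \colon \B' \to \B$ gives a pseudofunctor $h^*F$.
As for ordinary bicategories, taking mates shows that a transformation is an equivalence if and only if its components are.

\section{The Enrichment of $\Catv$}\label{sec:enrich}

\subsection{Locally representable modules}

Let $\C,\D$ be $\V$-categories and $X \in \bS$.
An \emph{$X$-module} $M \colon \C \mto \D$ consists of objects $M(x,y) \in \W_X$ with commuting, associative and unital vertical actions
\[
  \D(y,y') \otimes M(x,y) \to M(x,y'), \qquad M(x,y) \otimes \C(x',x) \to M(x',y).
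\]
A map of modules is an equivariant family of maps over a single map of $\bS$.
Modules are reindexed componentwise, so a map of modules is cartesian when its components are.
We use the Yoneda lemma in the following form: for $A \in \W$, maps of left $\D$-modules $\D(d,-) \otimes A \to K$ correspond bijectively to maps $A \to K(d)$.

\begin{defi}
A \textbf{generator} of $M$ at $x$ over $u \colon U \to X$ is a map $\chi \colon TU \to M(x,d)$ over $u$, for some $d$, such that the induced map
\[
  \D(d,y) \otimes TU \to M(x,y)
\]
is cartesian for all $y$.
If $\chi$ is a generator then so is every $\chi\, Tw$, so the maps $u$ admitting a generator at $x$ form a sieve.
We call $M$ \textbf{locally representable} if this sieve covers $X$ for every $x$.
\end{defi}

A $\V$-functor $\alpha \colon \C \to \D$ gives the locally representable $\1$-module $\D(\alpha x,y)$, which we also call $\alpha$.
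Maps of modules $\beta \to \alpha$ are the same as natural transformations $\alpha \Rightarrow \beta$.

Given $M \colon \C \mto \D$ and $N \colon \D \mto \D'$, fix $x$ and $z$.
A family of maps $N(y,z) \otimes M(x,y) \to K$ over a given map of $\bS$ is \emph{balanced} if it coequalizes the two actions of $\D$.
The following lemma is proved in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:tensor}
Let $M$ be a locally representable $X$-module and $N$ a $Y$-module.
There is a $(Y \otimes X)$-module $N \circ M$ with vertical equivariant maps $\kappa \colon N(y,z) \otimes M(x,y) \to (N \circ M)(x,z)$ such that:
\begin{enumerate}[label=(\roman*)]
\item for all $A,A' \in \W$, the maps $A \otimes \kappa \otimes A'$ form a universal balanced family;
\item for every generator $\chi \colon TU \to M(x,d)$, the map
\[
  \kappa_\chi := \kappa(1 \otimes \chi) \colon N(d,z) \otimes TU \to (N \circ M)(x,z)
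\]
is cartesian;
\item cartesian maps $M' \to M$ and $N' \to N$, with $M'$ locally representable, induce a cartesian map $N' \circ M' \to N \circ M$.
\end{enumerate}
\end{lem}

\begin{prop}
$\V$-categories, locally representable modules and maps of modules form an $\bS$-enriched bicategory $\ECat$.
\end{prop}
\begin{proof}
Let $\chi \colon TU \to M(x,d)$ and $\psi \colon TU' \to N(d,d')$ be generators over $u$ and $u'$.
Then $\kappa(\psi \otimes \chi)$ is a generator of $N \circ M$, because
\[
  \D'(d',z) \otimes TU' \otimes TU \to N(d,z) \otimes TU \xrightarrow{\kappa_\chi} (N \circ M)(x,z)
\]
is a composite of cartesian maps.
If $M$ and $N$ are locally representable, then the maps $Y \otimes u$ cover $Y \otimes X$, and for each $\chi$ the maps $u' \otimes U$ cover $Y \otimes U$.
So the maps $u' \otimes u$ cover, and $N \circ M$ is locally representable.

By (i), both bracketings of a threefold composite are universal among families balanced in each of the two middle variables.
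This gives the associators, and the pentagon commutes by uniqueness.
The identity $1$-cells are the identity functors, with the actions as unitors.

A generator of $M$ over $fu$ factors through $f^*M$ as a generator over $u$.
Since covers are stable under pullback, $f^*M$ is locally representable whenever $M$ is.
So the hom-categories are fibered over $\bS$, and composition preserves cartesian $2$-cells by (iii).
\end{proof}

\begin{defi}
Let $\Fun(\B,\ECat)$ be the $2$-category of pseudofunctors $\B \to \ECat$, transformations whose components $\alpha_b$ are $\V$-functors, and modifications.
\end{defi}

If every covering sieve on $\1$ is maximal, then every $1$-cell of grade $\1$ is isomorphic to a $\V$-functor.
In that case the underlying bicategory of $\ECat$ is biequivalent to $\Catv$, and the condition on $\alpha_b$ is no restriction.
This holds for the trivial and point topologies, in Example \ref{ex:fam}, and for the topologies named above on $\sSet$, $\Cat$ and $\Top$.

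\subsection{Families of functors}

The $1$-cells of $\ECat$ are families of functors.
Suppose that $M$ has a generator over $1_X$ at every $x$, so that $M(x,y) \cong \D(Fx,y) \otimes TX$ for some function $F$ on objects.
By the Yoneda lemma, the action of $\C$ amounts to vertical maps
\[
  TX \otimes \C(x,x') \to \D(Fx,Fx') \otimes TX
\]
compatible with composition and identities.
For slices, this is a $(\V/X)$-functor $X^*\C \to X^*\D$.
For comodules, it is a measuring $X \otimes \C(x,x') \to \D(Fx,Fx')$ in the sense of Sweedler.
For $\Fam(\V) \to \Set$ and in Example \ref{ex:diagrams}, a locally representable $X$-module is a module that is representable at each object of $X$.
It therefore amounts to a functor $X \to \Catv(\C,\D)$.

In the case closest to \cite{BW}, the hom-objects of $\ECat$ are representable.
Let $\V$ be extensive and cartesian closed, with finite limits.
Let $\Int\,\C$ be the internal category with object of objects $Ob(\C)\cdot\1$ and object of arrows $\coprod_{x,x'}\C(x,x')$, as in \cite{MSV}.
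Internal categories in $\V$ form a cartesian closed category \cite[\S B2.3]{Elephant}, so the exponentials $[\Int\,\C,\Int\,\D]$ enrich $\V$-categories in internal categories.

\begin{prop}\label{prop:internal}
For slices with the extensive topology, $\ECat$ is equivalent to the $\V$-enriched bicategory with hom-objects $[\Int\,\C,\Int\,\D]$.
\end{prop}
\begin{proof}
A $1$-cell of grade $X$ in the latter is an internal functor $X \times \Int\,\C \to \Int\,\D$.
By extensivity, it consists of a decomposition $X = \coprod_d X_{x,d}$ for each $x$, and maps
\[
  (X_{x,d} \times_X X_{x',d'}) \times \C(x,x') \to \D(d,d')
\]
preserving composition and identities.
Given the decompositions, put
\[
  M(x,y) = \coprod_d \D(d,y) \times X_{x,d}.
\]
By the Yoneda lemma and extensivity, maps of left modules $M(x',-) \times A \to M(x,-)$ over $X$ correspond to families $(X_{x,d} \times_X X_{x',d'}) \times A \to \D(d,d')$.
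Composition of such maps corresponds to composition in $\D$.
Taking $A = \C(x,x')$ identifies right actions of $\C$ with internal functors.
The same calculation with $A = \1$ and two modules identifies maps of modules with internal natural transformations in the opposite direction.

Every locally representable module has this form: for each $x$, decompose $X$ into summands admitting generators, and collect the summands whose generators have the same target $d$.
The construction commutes with reindexing.
Finally, $N \circ M$ has generators $\kappa(\psi \otimes \chi)$ over the summands $Y_{d,d'} \times X_{x,d}$, on which $\C$ acts through the composite internal functor.
The resulting isomorphisms are coherent because they are determined by their effect on generators.
\end{proof}

For $\V = \sSet$, an $n$-simplex in the object of objects of $[\Int\,\C,\Int\,\D]$ is a simplicial functor $\C \to \D^{\Delta^n}$, where $\D^{\Delta^n}(y,y') = \D(y,y')^{\Delta^n}$.

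\section{Opfibrations and the Inverse Grothendieck Construction}\label{sec:opfib}

Fix a parametrization and an $\bS$-category $\B$.

\subsection{Opfibrations and opfibered functors}

A \emph{category over $\B$} is a $\W$-category $\cE$ with a function $p \colon Ob(\cE) \to Ob(\B)$ such that $\cE(e,e')$ lies over $\B(pe,pe')$, and composition and identities lie over those of $\B$.
A \emph{functor over $\B$} is a $\W$-functor that commutes with $p$ and is vertical on hom-objects.
A \emph{natural transformation over $\B$} is one whose components lie over identities of $\B$.
For slices, a category over $\B$ is just a $\V$-functor $\cE \to \B$.

\begin{defi}\label{def:opfib}
A map $\chi \colon TU \to \cE(e,d)$ is \textbf{opcartesian} if the composite
\[
  \cE(d,d') \otimes TU \xrightarrow{1 \otimes \chi} \cE(d,d') \otimes \cE(e,d) \xrightarrow{\;\circ\;} \cE(e,d')
\]
is cartesian for all $d'$.
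We call $\cE$ an \textbf{opfibration} if, for all $e \in \cE$ and $c \in \B$, the maps $u \colon U \to \B(pe,c)$ having an opcartesian lift $TU \to \cE(e,d)$, for some $d$ over $c$, form a covering sieve.
A functor over $\B$ is \textbf{opfibered} if it preserves opcartesian maps.
With natural transformations over $\B$, these form a $2$-category $\OpFib(\B)$.
\end{defi}

For slices, $\chi \colon U \to \cE(e,d)$ is opcartesian when the squares
\[
\begin{tikzcd}[column sep=large]
  \cE(d,d') \times U \ar[r,"-\circ\chi"] \ar[d] & \cE(e,d') \ar[d] \\
  \B(pd,pd') \times U \ar[r,"-\circ p\chi"] & \B(pe,pd')
\end{tikzcd}
\]
are pullbacks.
So opfibrations for the point topology are exactly the weak opfibrations.
If $\V$ is extensive and $\1$ is connected, the same is true for the extensive topology when the base is free.

\subsection{Fibers and transport}

The \emph{fiber} $\cE_b$ is the $\V$-category whose objects are those over $b$, and whose hom-objects are given by cartesian maps $\xi \colon \cE_b(e,e') \to \cE(e,e')$ over $1_b \colon \1 \to \B(b,b)$.
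Its composition and identities are the unique ones making $\xi$ a $\W$-functor.
Composition in $\cE$ makes the objects $\cE(e,d)$, for $e$ over $b$ and $d$ over $c$, into a $\B(b,c)$-module
\[
  \cE_{bc} \colon \cE_b \mto \cE_c .
\]
This module plays the role of the transport functors.

Every opcartesian map is a generator of $\cE_{bc}$, since $\xi \otimes TU$ is cartesian.
So if $\cE$ is an opfibration, then $\cE_{bc}$ is locally representable.
Composition in $\cE$ is balanced, and thus induces maps
\[
  \theta \colon \cE_{cd} \circ \cE_{bc} \to \cE_{bd}.
\]
The associativity and unit laws of $\cE$ give the equations \eqref{eq:ps}.

Next let $k \colon \cE \to \cE'$ be a functor over $\B$ between opfibrations.
It restricts to $\V$-functors $k_b \colon \cE_b \to \cE'_b$.
For any $\V$-functor $\alpha$, Lemma \ref{lem:tensor} and the Yoneda lemma show that $(N \circ \alpha)(x,z) \cong N(\alpha x,z)$, and that maps $\alpha \circ M \to K$ correspond to equivariant families $M(x,y) \to K(x,\alpha y)$.
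So the maps $\cE(e,d) \to \cE'(ke,kd)$ correspond to vertical $2$-cells
\[
  k_{bc} \colon k_c \circ \cE_{bc} \to \cE'_{bc} \circ k_b .
\]
The $2$-cells of a composite functor are obtained by pasting.

\begin{defi}
An opfibration is \textbf{exact} if every $\theta$ is cartesian, and a functor $k$ is \textbf{exact} if every $k_{bc}$ is invertible.
Let $\XFib(\B)$ be the $2$-category of exact opfibrations, exact functors and natural transformations over $\B$.
\end{defi}

\subsection{The inverse Grothendieck construction}

An exact opfibration $\cE$ thus gives a pseudofunctor $\cE_\bullet \colon \B \to \ECat$, with data $(\cE_b,\cE_{bc},\theta,\xi)$.
In the cases of main interest, exactness is automatic.

\begin{prop}\label{prop:exact}
If the parametrization is conservative, then $\XFib(\B) = \OpFib(\B)$.
\end{prop}
\begin{proof}
Let $\cE$ be an opfibration and $\chi \colon TU \to \cE(e,e')$ a generator of $\cE_{bc}$.
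The map $\theta\kappa_\chi$ is the composite in Definition \ref{def:opfib}, so it is cartesian when $\chi$ is opcartesian.
For fixed $e$, the maps $\kappa_\chi$ with $\chi$ opcartesian are cartesian and lie over a cover.
By Lemma \ref{lem:local}, $\theta$ is cartesian, so $\cE$ is exact.
Now $\theta\kappa_\chi$ is cartesian for \emph{every} generator $\chi$, so generators and opcartesian maps coincide.

For a functor $k$ over $\B$, the composite $k_{bc}\kappa_\chi$ is the map
\[
  \cE'_c(ke',z) \otimes TU \to \cE'(ke,z)
\]
induced by $k\chi$.
It is cartesian for all $z$ exactly when $k\chi$ is a generator.
By Lemma \ref{lem:local}, the $k_{bc}$ are cartesian if and only if $k$ preserves generators, that is, if and only if $k$ is opfibered.
A vertical map is cartesian exactly when it is invertible.
\end{proof}

\section{The Grothendieck Correspondence}\label{sec:corr}

\subsection{The Grothendieck construction $Gr$}

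\begin{defi}
The \textbf{Grothendieck construction} of a pseudofunctor $F \colon \B \to \ECat$ has as objects the pairs $(x,b)$ with $x \in F_b$, and as hom-objects
\[
  GrF\big((x,b),(y,c)\big) := F_{bc}(x,y).
\]
Composition is $\theta\kappa$, and the identity of $(x,b)$ is $\xi 1_x$.
\end{defi}

\begin{prop}\label{prop:gr}
$GrF$ is an exact opfibration over $\B$, and $\xi$ identifies $F$ with $(GrF)_\bullet$.
\end{prop}
\begin{proof}
The first equation of \eqref{eq:ps} gives associativity.
The other two say that $\theta\kappa(\xi \otimes 1)$ and $\theta\kappa(1 \otimes \xi)$ are the actions of $F_c$ and $F_b$ on $F_{bc}$.
In particular the unit laws hold, so $GrF$ is a category over $\B$.

Since $\xi$ is a map of modules, it follows that $\xi \colon F_b \to GrF$ preserves composition.
It is cartesian on hom-objects, so it identifies $F_b$ with the fiber over $b$, and $F_{bc}$ with $(GrF)_{bc}$.
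For a generator $\chi$ of $F_{bc}$, both $\kappa_\chi$ and $\theta$ are cartesian, so $\chi$ is opcartesian.
As $F_{bc}$ is locally representable, $GrF$ is an opfibration.
Its maps $\theta$ are those of $F$, so it is exact.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{thm:main}
For every parametrization of $\V$ and every $\bS$-category $\B$, the Grothendieck construction is a $2$-equivalence $\Fun(\B,\ECat) \to \XFib(\B)$.
If the parametrization is conservative, it is therefore a $2$-equivalence
\[
  \Fun(\B,\ECat) \simeq \OpFib(\B).
\]
\end{thm}
\begin{proof}
An exact opfibration $\cE$ is isomorphic to $Gr\,\cE_\bullet$ by $e \mapsto (e,pe)$ and the identity on hom-objects.
It remains to define $Gr$ on $1$-cells and $2$-cells, and to see that it is bijective on them.

Given $\V$-functors $\alpha_b \colon F_b \to G_b$, vertical $2$-cells $\alpha_{bc} \colon \alpha_c \circ F_{bc} \to G_{bc} \circ \alpha_b$ correspond to equivariant vertical families
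\[
  a \colon F_{bc}(x,y) \to G_{bc}(\alpha_b x,\alpha_c y).
\]
By Lemma \ref{lem:tensor}(i) and the Yoneda lemma, the equations \eqref{eq:tr} are equivalent to
\[
  a\,\theta\kappa = \theta\kappa\,(a \otimes a), \qquad a\,\xi = \xi\,\alpha_b .
\]
These say that $a$ is a functor $GrF \to GrG$ over $\B$ whose restriction to the fiber over $b$ is $\alpha_b$.
Conversely, a functor over $\B$ determines the $\alpha_b$ by restriction.
It is equivariant on hom-objects because the actions are given by composition.
By definition, the $\alpha_{bc}$ are invertible exactly when $a$ is exact.
So transformations correspond bijectively to exact functors, and pasting corresponds to composition.

Let $\alpha,\beta$ correspond to $a,a'$.
Since $\xi$ is cartesian, maps $\1 \to G_{bb}(\alpha_b x,\beta_b x)$ over $1_b$ correspond to maps $\Gamma_{b,x} \colon \1 \to G_b(\alpha_b x,\beta_b x)$.
Naturality of such a family with respect to $GrF$ is the equation
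\[
  (-\circ\Gamma_{b,x})\,a' = (\Gamma_{c,y}\circ -)\,a \colon F_{bc}(x,y) \to G_{bc}(\alpha_b x,\beta_c y).
\]
Restricted along $\xi$, it says that each $\Gamma_b$ is a natural transformation $\alpha_b \Rightarrow \beta_b$.
Given this, it is equivalent to \eqref{eq:mod}.
So modifications correspond bijectively to natural transformations over $\B$, compatibly with both compositions.

The last assertion follows from Proposition \ref{prop:exact}.
\end{proof}

The correspondence is natural in $\B$: by construction, $Gr(h^*F)$ is the pullback of $GrF$ along $h$.

\subsection{Examples}

\begin{example}[Free bases]\label{ex:BW}
Let $\V$ satisfy the assumptions of \cite{BW}.
The equivalences $\V/(S\cdot\1) \simeq \V^S$ are compatible with $\otimes$ and with pullback.
They identify $\V$-categories over $B_\V$ with categories over $B$ for the parametrization $\Fam(\V) \to \Set$.
As $\1$ is connected, the points of $B_\V(b,c)$ are the elements of $B(b,c)$, so $\WFib(B_\V) \simeq \OpFib(B)$.
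Theorem \ref{thm:main} then gives \eqref{eq:BW}.
\end{example}

\begin{example}[Topological groups]
Take $\V = \Top$ with open covers, and let $p \colon G \to Q$ be a homomorphism of topological groups.
Every map $\chi \colon U \to G$ is opcartesian, because it can be inverted pointwise.
So $p$ is a weak opfibration exactly when it is surjective, and an opfibration exactly when it has local sections everywhere.
Thus $\mathbb{R} \to \mathbb{R}/\mathbb{Z}$ is classified by a pseudofunctor, but the map to $\mathbb{R}/\mathbb{Z}$ from its underlying discrete group is not.
\end{example}

\begin{example}[$2$-categorical bases]
In Example \ref{ex:diagrams}, the theorem describes pseudofunctors from any $2$-category $\B$ to the $2$-category $\Catv$.
For $\V = \Cat$, the objects of $\W_X$ are split fibrations over $X$.
An opfibration is then a $2$-functor with opcartesian lifts of $1$-cells whose hom-functors are split fibrations, compatibly with composition.
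Up to duality, these are the $2$-fibrations of \cite{Buckley} with a splitting on $2$-cells.
\end{example}

\begin{example}[Crossed products]
Take $\V = \Vect$ with all comodules, and let $\B$ be a bialgebra $H$.
A one-object category over $H$ is a comodule algebra $A$, and its fiber is the algebra of coinvariants.
If $H$ is a Hopf algebra, the reindexing of $A$ along the multiplication of $H$ is isomorphic to $A \otimes H$.
A colinear map $\chi \colon H \to A$ is then opcartesian exactly when $a \otimes h \mapsto a\chi(h_1) \otimes h_2$ is bijective, that is, when $\chi$ is convolution invertible.
So opfibrations are cleft extensions, and $Gr$ is the crossed product, as in \cite{DT,BM}.
Theorem \ref{thm:main} needs no antipode, and allows many objects in both the base and the fibers.
\end{example}

\section{Weak Opfibrations}\label{sec:weak}

We now return to the definition in \S\ref{sec:weakdef}.
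Throughout, $\V$ has pullbacks, and has coproducts preserved by $\otimes$ in each variable.

\subsection{The assumptions on $\V$ are necessary}

Taking fibers and restricting along $B \to (B_\V)_0$ gives a $2$-functor
\[
  \Phi_B \colon \WFib(B_\V) \to \Fun(B,\Catv).
\]

\begin{thm}\label{thm:converse}
$\Phi_B$ is a biequivalence for every small category $B$ if and only if $\V$ is extensive and $\1$ is terminal and connected.
\end{thm}
\begin{proof}
Sufficiency is the theorem of \cite{BW} (Example \ref{ex:BW}).
Suppose that every $\Phi_B$ is a biequivalence.

\emph{Step 1: $\1$ is terminal.}
Let $B$ be the terminal category.
The identity of $\I$ is terminal in $\WFib(\I)$, so $\Catv(\C,\I)$ is equivalent to the terminal category for every $\C$.
For $\C = \I$, this shows that the only map $\1 \to \1$ is the identity.
Hence every natural transformation between functors into $\I$ is an identity, and there is exactly one functor $\C \to \I$.
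For $\C = \Sigma X$, this says that there is exactly one map $X \to \1$.

\emph{Step 2: $\emptyset$ has no points.}
Otherwise $\1 \cong \emptyset$.
Let $B$ be discrete on two objects; they are then isomorphic in $B_\V$.
So the two fibers of a weak opfibration are both empty or both nonempty, and $\Phi_B$ is not essentially surjective.

\emph{Step 3: a free opfibration.}
Fix a set $S$ and put $A = S\cdot\1$, with injections $\iota_s$.
Let $B$ consist of $S$ parallel arrows $0 \to 1$, so that $B_\V = \Sigma A$.
By Step 1, points are monomorphisms.

Given $X \to A$, define a $\V$-category $\cR_X$ over $\Sigma A$.
It has one object $x$ over $0$.
Over $1$ it has an object $y$, and an object $f$ for each point $f$ of $A$.
We put $\cR_X(x,x) = \cR_X(y,y) = \1$ and
\[
  \cR_X(x,y) = X, \qquad \cR_X(x,f) = (\1 \xrightarrow{f} A), \qquad \cR_X(f,d) = f^*\cR_X(x,d)
\]
for $d$ over $1$.
All other hom-objects are $\emptyset$.
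A composition map either has initial domain, or has subterminal codomain, or is a projection onto a subobject of $X$; this also gives associativity.
The point of $\cR_X(x,f)$ is opcartesian by construction, so $\cR_X$ is a weak opfibration.

For a weak opfibration $\cE$, let $\mathcal{T}(\cE)$ be the category of triples $(e,e',m)$, where $e \in \cE_0$, $e' \in \cE_1$, and $m \colon X \to \cE(e,e')$ lies over $A$.
Here $\cE_0$ and $\cE_1$ are the two fibers.
Morphisms are pairs of arrows in the fibers commuting with the maps $m$.
We claim that evaluation
\[
  \WFib(\Sigma A)(\cR_X,\cE) \to \mathcal{T}(\cE)
\]
is an equivalence.
Given a triple, choose opcartesian lifts $\chi_f \colon e \to f_!e$.
These and $m$ define a functor $k$ on objects and on the hom-objects $\cR_X(x,d)$.
Pulling back along $f$ defines it on $\cR_X(f,d)$, because $\cE(f_!e,kd) \cong f^*\cE(e,kd)$.
It preserves composites with source $x$ by construction.
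It preserves those with source $f$ because $-\circ\chi_f$ is a monomorphism on these hom-objects.
Similarly, a natural transformation between two opfibered functors has its component at $f$ forced by that at $x$, and its naturality at $f$ follows from naturality at $x$.
This proves the claim.

\emph{Step 4: fibers of coproducts.}
Let $X = \coprod_s X_s$, mapped to $A$ in the evident way.
Define $F \colon B \to \Catv$ as follows.
We put $F_0 = \I$.
The objects of $F_1$ are $y$ and the elements of $S$, with $F_1(s,y) = X_s$, with endomorphism objects $\1$, and with all other hom-objects $\emptyset$.
The functor $F_s$ picks out $s$.

The category of transformations $F \to G$ is equivalent to the category of pairs $e \in G_0$, $e' \in G_1$ equipped with maps $X_s \to G_1(G_s e,e')$.
For $G = \Phi_B\cE$ we have $G_1(G_s e,e') \cong \iota_s^*\cE(e,e')$, so this category is $\mathcal{T}(\cE)$.
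Let $\eta \colon F \to \Phi_B\cR_X$ correspond to $(x,y,1_X)$.
By Step 3, the functor $k \mapsto \Phi_B(k)\,\eta$ is an equivalence for every $\cE$.
Since $\Phi_B$ is a biequivalence, precomposition with $\eta$ is an equivalence for every $G$.
So $\eta$ is an equivalence.

Its component $\eta_1$ sends $s$ to $\iota_s$ and $y$ to $y$.
Since $\eta_1$ is fully faithful, the maps
\begin{equation}\label{eq:unit}
  X_s \to \iota_s^*\Big(\coprod_t X_t\Big)
\end{equation}
are invertible, and $\cR_X(\iota_s,\iota_t) \cong \emptyset$ for $s \neq t$.
So the $\iota_s$ are distinct, by Step 2.
Since $\eta_1$ is essentially surjective and $\cR_X(y,f)$ has no points, each $f$ is isomorphic to some $\iota_s$.
Then the pullback of $f$ and $\iota_s$ has a point, so $f = \iota_s$.
Thus the points of $A$ are exactly the $\iota_s$.

\emph{Step 5: coproducts of fibers.}
For arbitrary $X \to A$, consider $\varepsilon \colon X' = \coprod_s \iota_s^*X \to X$.
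By Step 4, its pullback along every point of $A$ is invertible.
So the opfibered functor $\cR_{X'} \to \cR_X$ is an isomorphism on fibers.
Its image under $\Phi_B$ is an equivalence, so it is itself an equivalence.
In particular it is fully faithful, and $\varepsilon$ is invertible.

Together with \eqref{eq:unit}, this shows that the coproduct functor $\V^S \to \V/(S\cdot\1)$ is an equivalence.
Slicing over a family $(Z_s)$ shows that $\V$ is extensive.
A point of $\coprod_s Z_s$ lies over a unique $\iota_s$, so by \eqref{eq:unit} it factors uniquely through $Z_s$.
Hence $\1$ is connected.
\end{proof}

\subsection{Weak opfibrations have no classifier}

\begin{thm}\label{thm:nogo}
Let $\V$ be extensive, with $\1$ terminal and connected, and suppose that $\V \not\simeq \Set$.
For no $\V$-enriched bicategory $\K$ is there a bijection, natural in the $\V$-category $\B$, between equivalence classes of weak opfibrations over $\B$ and equivalence classes of pseudofunctors $\B \to \K$.
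\end{thm}
\begin{proof}
We first find a non-invertible map $a \colon A' \to A$ whose pullback along every point of $A$ is invertible.
If some non-initial $A$ has no points, take $A' = \emptyset$.
Otherwise, the pullback of two distinct points of an object has no points, and so is initial.
By extensivity, each counit $\V(\1,A)\cdot\1 \to A$ is then invertible over every point.
The functor $(-)\cdot\1 \colon \Set \to \V$ is fully faithful and is not an equivalence, so some counit is not invertible.

Let $\B$ and $\cE$ have objects $0,1,2$, endomorphism objects $\1$, and hom-objects $\emptyset$ from $j$ to $i$ when $i<j$.
The remaining hom-objects are
\[
\begin{array}{lll}
  \B(0,1) = A, & \B(1,2) = \1, & \B(0,2) = A, \\
  \cE(0,1) = A', & \cE(1,2) = \1, & \cE(0,2) = A.
\end{array}
\]
Composition is given by $1_A$ in $\B$ and by $a$ in $\cE$, and $a$ induces a functor $\cE \to \B$.
Every point of a hom-object of $\B$ has a unique lift.
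This lift is opcartesian, because $a$ is invertible over points and initial objects are strict in an extensive category.
So $\cE$ is a weak opfibration.

Suppose that it corresponds to $F \colon \B \to \K$ under a natural bijection.
The restriction of $\cE$ to $\{1,2\}$ is pulled back from $\I$.
So, up to equivalence, the same is true of $F$, and therefore $F_{12}$ is an equivalence.

Let $s,t \colon \Sigma A \to \B$ be the inclusions of $\{0,1\}$ and $\{0,2\}$.
There is a natural transformation $\tau \colon s \Rightarrow t$ whose components are $1_0$ and the point of $\B(1,2)$.
Write $F\tau_i$ for the reindexing of $F_{si,ti}$ along $\tau_i$.
By naturality of $\tau$, the cartesian $2$-cells
\[
  F\tau_j \circ F_{si,sj} \longrightarrow F_{si,tj} \longleftarrow F_{ti,tj} \circ F\tau_i
\]
lie over the same map, so they differ by a unique vertical isomorphism.
By uniqueness these isomorphisms satisfy \eqref{eq:tr}, and we obtain a transformation $s^*F \to t^*F$.
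Its components $F\tau_0 \cong 1$ and $F\tau_1 \cong F_{12}$ are equivalences, so $s^*F \simeq t^*F$.

Hence $s^*\cE \simeq t^*\cE$ over $\Sigma A$.
But $s^*\cE$ is $\Sigma a \colon \Sigma A' \to \Sigma A$, while $t^*\cE$ is the identity.
So $a$ is invertible, a contradiction.
\end{proof}

Say that $\K$ \emph{respects coproducts} if reindexing identifies the category of $1$-cells $C \to D$ of grade $S\cdot\1$ with the $S$-th power of the category of those of grade $\1$.
This holds for the two kinds of examples in \S\ref{sec:bicat}.

\begin{cor}
Let $\K$ be a $\V$-enriched bicategory that respects coproducts and has underlying bicategory $\Catv$.
Suppose that taking fibers lifts to biequivalences $\WFib(\B) \simeq \Fun(\B,\K)$, natural in $\B$.
Then $\V \simeq \Set$.
\end{cor}
\begin{proof}
Since $\K$ respects coproducts, restriction gives a biequivalence $\Fun(B_\V,\K) \simeq \Fun(B,\Catv)$.
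So every $\Phi_B$ is a biequivalence, and Theorems \ref{thm:converse} and \ref{thm:nogo} apply.
\end{proof}

\subsection{Exponentiable weak opfibrations}

Let $\V$ now be cartesian monoidal, complete, cocomplete and locally cartesian closed; for instance, let it be any Grothendieck topos.
We use slices with the point topology.
Then opfibrations are weak opfibrations, and the $1$-cells of $\ECat$ are the modules that are representable at every point.
A $\V$-functor $p \colon \cE \to \B$ is \emph{exponentiable} if pullback $\Catv/\B \to \Catv/\cE$ has a right adjoint, as a functor of ordinary categories.

\begin{thm}\label{thm:exp}
A weak opfibration $p \colon \cE \to \B$ is exact if and only if it is exponentiable.
Hence $Gr$ is a $2$-equivalence from $\Fun(\B,\ECat)$ to the $2$-category of exponentiable weak opfibrations over $\B$ and exact functors.
\end{thm}
\begin{proof}
Suppose that $p$ is exponentiable, and fix $b,c,d \in \B$.
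Put $A = \B(b,c)$ and $A' = \B(c,d)$.
The pushout $\mathcal{P}$ of $\Sigma A$ and $\Sigma A'$ along their middle object has objects $0,1,2$, with $\mathcal{P}(0,2) = A' \times A$.
It maps to $\B$, acting on $\mathcal{P}(0,2)$ by the composition $\mu \colon A' \times A \to \B(b,d)$.

Pullback along $p$ preserves this pushout.
The pullback of $\Sigma A$ consists of $\cE_b$ and $\cE_c$ joined by the module $\cE_{bc}$, and similarly for $\Sigma A'$.
By Lemma \ref{lem:tensor}(i), their pushout along $\cE_c$ has hom-objects $(\cE_{cd} \circ \cE_{bc})(x,z)$ from $\cE_b$ to $\cE_d$.
The corresponding hom-objects of the pullback of $\mathcal{P}$ are $\mu^*\cE(x,z)$.
The comparison map is induced by $\theta$, so $\theta$ is cartesian.

Conversely, suppose that $p$ is exact, and let $q \colon \D \to \cE$ be a $\V$-functor.
We construct the value $\Pi \to \B$ of the right adjoint at $q$.
An object of $\Pi$ over $b$ is a $\V$-functor $s \colon \cE_b \to \D$ such that $qs$ is the inclusion of the fiber.
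Given $s$ over $b$, $t$ over $c$, and $u \colon U \to \B(b,c)$, let $H_{st}(u)$ be the set of families
\[
  \varphi \colon u^*\cE(x,y) \to \D(sx,ty) \qquad (x \in \cE_b,\ y \in \cE_c)
\]
that lie over $\cE(x,y)$ and are equivariant for $\cE_b$ and $\cE_c$.
Both the components and the equivariance equations involve maps out of $u^*K$ over $K$, for fixed objects $K$ over $\B(b,c)$.
So the presheaf $H_{st}$ on $\V/\B(b,c)$ is a small limit of presheaves represented by dependent products.
It is therefore represented by an object $\Pi(s,t) \to \B(b,c)$.

For $\varphi \in H_{st}(u)$ and $\psi \in H_{tr}(v)$, the maps
\[
  v^*\cE(y,z) \times u^*\cE(x,y) \xrightarrow{\psi \times \varphi} \D(ty,rz) \times \D(sx,ty) \to \D(sx,rz)
\]
are balanced.
They therefore factor through $(v^*\cE_{cd} \circ u^*\cE_{bc})(x,z)$.
By exactness and Lemma \ref{lem:tensor}(iii), this object is $(\mu(v \times u))^*\cE(x,z)$.
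We obtain an element $\psi\varphi \in H_{sr}(\mu(v \times u))$, naturally in $u$ and $v$.
This operation is associative by Lemma \ref{lem:tensor}(i), and the elements $s \in H_{ss}(1_b)$ are units by equivariance.
So $\Pi$ is a $\V$-category over $\B$.

Given $h \colon \B' \to \B$, a functor $\B' \to \Pi$ over $\B$ assigns a section $s_{b'}$ to each object $b'$, and an element of $H_{s_{b'}s_{c'}}(h_{b',c'})$ to each pair $b',c'$.
These elements must be compatible with composition and restrict to the sections along identities.
Such data are exactly a functor $\B' \times_\B \cE \to \D$ over $\cE$, whose restrictions to the fibers are the $s_{b'}$.
The bijection is natural in $\B'$, so $p$ is exponentiable.

The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

For $\V = \Set$, or over a free base under the assumptions of \cite{BW}, the points of each hom-object form a conservative cover.
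The proof of Proposition \ref{prop:exact} then shows that every weak opfibration is exact, which is why exponentiability does not appear in \eqref{eq:BW}.

\appendix

\section{Appendix: Composition of modules}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:tensor}]
Fix $x$ and $z$, and abbreviate $M(y) = M(x,y)$ and $N(y) = N(y,z)$.
We construct $L = (N \circ M)(x,z)$ and $\kappa$ satisfying (i) and (ii).
The actions of $\C$ and $\D'$ on $N \circ M$ are then induced by (i), and satisfy the module axioms by uniqueness.

Let $R$ be the covering sieve of those $u \colon U \to X$ that admit a generator at $x$.
For $u \in R$, a generator $\chi \colon TU \to M(d)$ gives an isomorphism of left modules $u^*M \cong \D(d,-) \otimes TU$.
By the Yoneda lemma, the action of $\D$ on $N$ gives a universal balanced family
\[
  N(y) \otimes u^*M(y) \to L_u := N(d) \otimes TU,
\]
which remains universal after applying $A \otimes - \otimes A'$.
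The universal property makes $L_u$ independent of $\chi$, up to unique isomorphism, and functorial in $u \in R$.
For $w \colon U' \to U$, computing $L_{uw}$ with the generator $\chi\, Tw$ identifies the map $L_{uw} \to L_u$ with $N(d) \otimes Tw$, which is cartesian.

Suppose that (C) holds.
Let $L$ be the coend of $N(y) \otimes M(y)$ in $\W_{Y \otimes X}$.
A map over $f$ into $K$ is the same as a vertical map into $f^*K$, and $A \otimes - \otimes A'$ preserves the coend, so (i) holds.
Reindexing also preserves the coend, and $\otimes$ preserves cartesian maps.
This gives (iii), and shows that $(Y \otimes u)^*L \cong L_u$, which is (ii).

Suppose that (D) holds.
The objects $L_u$ form a descent datum, so there is $L \in \W_{Y \otimes X}$ with compatible cartesian maps $L_u \to L$.
The compatible maps $N(y) \otimes u^*M(y) \to L_u$ glue to vertical maps $\kappa \colon N(y) \otimes M(y) \to L$.
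These are balanced because their restrictions along every $Y \otimes u$ are.
For a generator $\chi$ over $u$, the map $\kappa_\chi$ is $L_u \to L$, which gives (ii).

For (i), consider a balanced family $A \otimes N(y) \otimes M(y) \otimes A' \to K$.
After reindexing $K$, we may assume that it is vertical.
Its restrictions induce unique, and hence compatible, maps $A \otimes L_u \otimes A' \to K$.
By (D), these glue to a unique map $A \otimes L \otimes A' \to K$, which is the required factorization.

For (iii), a generator $\chi'$ of $M'$ maps to a generator $\chi$ of $M$.
The composite of $\kappa_{\chi'}$ with $N' \circ M' \to N \circ M$ equals
\[
  N'(d,z) \otimes TU \to N(d,z) \otimes TU \xrightarrow{\kappa_\chi} (N \circ M)(x,z),
\]
which is cartesian.
Since (D) implies conservativity, Lemma \ref{lem:local} completes the proof.
\end{proof}

\end{document}
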